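# Monotonic crossover of the oscillation frequency of Lieb's soliton-like excitations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Lieb II excitation moving through a trapped one-dimensional Bose gas in the local density approximation. We prove from Lieb's equations that its oscillation frequency increases strictly with the interaction strength, over the whole crossover from the Gross-Pitaevskii to the Tonks-Girardeau regime. This holds for orbits of any size, at fixed chemical potential and fixed rapidity at the trap center, and in any symmetric convex trap. The proof rests on a property of the uniform gas: the sound velocity is a strictly concave function of the Fermi rapidity. We also express the small-amplitude frequency exactly through the number of expelled atoms, and calculate the first quantum correction to the value $\omega_h/\sqrt2$ as a function of the amplitude.

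## Introduction

Ultracold bosons can be confined to one dimension [1], and the oscillations of a dark soliton in an elongated cloud can be followed in time [2]. The uniform one-dimensional gas was solved by Lieb and Liniger [3], and Lieb found that its spectrum has a second branch [4]. In the Tonks-Girardeau (TG) limit this branch describes a hole in a Fermi sea. In the Gross-Pitaevskii (GP) limit it has the dispersion of a dark soliton [5]. In a harmonic trap of frequency $\omega_h$ the hole oscillates with frequency $\omega_h$, and the soliton with frequency $\omega_h/\sqrt2$ [6,7].

Astrakharchik and Pitaevskii [8] connected these limits by solving Lieb's equations numerically. Their small-amplitude frequency $\Omega$ rises continuously with the interaction parameter $\gamma$. Related crossovers have been studied with modified nonlinear Schrödinger equations [9]. Later work constructed localized wave packets of Lieb II states on a ring [10] and related the excitation parameters to Bethe-ansatz phase shifts [11]. Matveev and Pustilnik expressed the effective mass at small momentum through the Luttinger parameter [12], and Petković and Ristivojevic showed that the ground-state rapidity distribution determines the whole spectrum [13]. To our knowledge, the monotonicity seen in [8] has not been proved, nor has it been established for finite amplitudes.

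In this paper we prove it for all couplings and all orbits. As in [8], we take Lieb's equations and the Local Density Approximation (LDA) as the starting point, and neglect the slow decay by phonon emission [14].

## Local Density Approximation

We set $\hbar=m=1$. The interaction is $c\,\delta(x_i-x_j)$ with $c>0$, the density is $\rho$, and $\gamma=c/\rho$. In the LDA the excitation energy $\varepsilon(V,\mu)$ is conserved, where $V$ is the velocity and $\mu=\mu_0-U(x)$ is the local chemical potential. This gives [7,8]

$$
Z\frac{dV}{dt}=-U'(x),\qquad Z=\frac{m_{eff}}{N_s},\qquad m_{eff}=\frac1V\Big(\frac{\partial\varepsilon}{\partial V}\Big)_\mu,\qquad N_s=-\Big(\frac{\partial\varepsilon}{\partial\mu}\Big)_V. \tag{1}
$$

The trap is assumed smooth and even, with $U(0)=0$ and $U''>0$. We label an orbit by the rapidity $k_0>0$ with which the excitation crosses the center. As shown below, $k_0$ is the impulse of the trap force over a quarter of the period $T$. For a trapped gas, $\gamma$ refers to the center. We will prove three statements.

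**(i)** For small oscillations in a harmonic trap,

$$
\frac{\Omega^2}{\omega_h^2}=1+\frac{d\ln|N_s(V=0)|}{d\ln\gamma},\qquad \frac{d\Omega}{d\gamma}>0\quad\text{for all }0<\gamma<\infty. \tag{2}
$$

**(ii)** At fixed $\mu_0$ and $k_0$, the period of every orbit decreases strictly with $c$. In a harmonic trap, $\Omega/\omega_h=2\pi/(\omega_hT)$ depends only on $\gamma$ and $\lambda=k_0/\sqrt{2\mu_0}$, and all orbits have $\lambda<\sqrt2$.

- For $\lambda\le1$ the orbit exists at every $\gamma$, and $\Omega$ increases strictly from $\omega_h/\sqrt2$ to $\omega_h$.
- For $1<\lambda<\sqrt2$ it exists below a threshold value of $\gamma$, and $\Omega$ increases strictly from $\omega_h/\sqrt2$.

**(iii)** At given $\gamma$, the function $Z(V)$ is largest when $|V|$ equals the sound velocity $u$. There

$$
\frac1{Z(u)}=1+\frac{d\ln K_L}{d\ln\gamma}, \tag{3}
$$

where $K_L=\pi\rho/u$ is the Luttinger parameter. This maximum decreases strictly from 2 to 1 as $\gamma$ grows.

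## Lieb's equations

Let $Q$ be the Fermi rapidity, and put

$$
\mathcal K(k)=\frac{c}{\pi(c^2+k^2)},\qquad (\hat K\phi)(k)=\int_{-Q}^Q\mathcal K(k-q)\phi(q)\,dq .
$$

We use Lieb's equations in the dressed-energy form [15], with two auxiliary functions $R_\pm$:

$$
(1-\hat K)f=1,\quad (1-\hat K)g=k,\quad (1-\hat K)\varepsilon=\mu-\tfrac12k^2,\quad (1-\hat K)R_\pm=\mathcal K(k\mp Q). \tag{4}
$$

The condition $\varepsilon(\pm Q)=0$ fixes $\mu(Q)$, and $2\pi\rho=\int_{-Q}^Qf\,dk$. A hole of rapidity $k$ has energy $\varepsilon(k)$ and momentum $p=\int_k^Qf\,dk'$.

Since $\|\hat K\|\le(2/\pi)\arctan(Q/c)<1$, the equations are solved by iteration, so $f>0$ and $R_\pm>0$. On odd functions $\hat K$ acts on $[0,Q]$ with the positive kernel $\mathcal K(k-q)-\mathcal K(k+q)$. Hence $g>0$ and $R_+>R_-$ for $k>0$. All solutions are real-analytic in $(k,Q)$, including at $Q=0$.

The identities (5), (7) and (8) below are known in equivalent forms [12,13,15]; we derive them to fix the notation. A prime on a function of $Q$ denotes $d/dQ$ at fixed $c$. Write $F=f(Q,Q)$ and $u=g(Q,Q)/F$. Differentiating (4) and integrating by parts gives

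$$
\begin{aligned}
&f_Q=F(R_++R_-),&&f_k=-F(R_+-R_-),\\
&g_Q=-uf_k,&&g_k=f-uf_Q,\\
&\varepsilon_Q=\mu'f,&&\varepsilon_k=-g .
\end{aligned} \tag{5}
$$

The velocity $V=\partial\varepsilon/\partial p$ is therefore $v(k,Q)=g/f$, and $u=v(Q,Q)$ is the sound velocity. Differentiating $\varepsilon(Q,Q)=0$ gives $\mu'=u$.

We introduce $D_\pm=\partial_Q\pm\partial_k$ and

$$
A=D_-\ln f=\frac{2FR_+}{f},\qquad B=D_+\ln f=\frac{2FR_-}{f},
$$

$$
\xi=u+v,\qquad \eta=u-v,\qquad a=\eta A,\qquad b=\xi B .
$$

Thus $A\ge B>0$ for $k\ge0$, with $A=B$ at $k=0$. By (5), $D_\pm g=\pm(f-uD_\pm f)$, so

$$
D_+v=1-b,\qquad D_-v=a-1 . \tag{6}
$$

On the line $k=Q$ the first equation reads $u'=1-w$, where

$$
w=b(Q,Q)=2u\kappa,\qquad \kappa=F'/F>0 .
$$

It follows that $(uF^2)'=F^2$. Also, by (5) and the symmetry of $\hat K$, we have $2\pi\rho'=2F+\int f_Q\,dk=2F+2F(F-1)$. Hence

$$
\pi\rho'=F^2,\qquad \pi\rho=uF^2,\qquad u\frac{d}{dQ}=\rho\frac d{d\rho}=-\gamma\frac d{d\gamma},\qquad w=-\frac{d\ln K_L}{d\ln\gamma}. \tag{7}
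$$

In particular, $\gamma$ is a decreasing function of $Q/c$. Equating the mixed derivatives of $g$ in (5) gives

$$
f_{QQ}-f_{kk}=2\kappa f_Q,\qquad\text{that is,}\qquad D_+A=\kappa(A+B)-AB . \tag{8}
$$

Finally, $d\varepsilon=f\,d\mu-g\,dk$. Conservation of $\varepsilon$ thus turns the LDA motion into

$$
\dot x=v,\qquad \dot k=-U'(x), \tag{9}
$$

which is also the quasiparticle motion of generalized hydrodynamics [16]. We will see that $v_k>0$. Then (1) and (6) give $m_{eff}=-f/v_k$, $N_s(V=0)=-f(0,Q)$, and

$$
\frac1Z=v_k+\frac vu\,v_Q=1-\frac{\eta a+\xi b}{\xi+\eta}. \tag{10}
$$

## Concavity of the sound velocity

In this section we prove that

$$
w(Q)\ \text{is strictly increasing},\qquad 0<w<\tfrac12\quad(Q>0). \tag{11}
$$

We use the equivalence of the first equation (4) with the problem of the circular capacitor [17,18]. In cylindrical coordinates, place a disc of radius $Q$ at height $h=c/2$ above a grounded plane $z=0$, and put $y=z-h$. Love's theorem [17] states that the potential equal to 1 on the disc, and to 0 on the plane and at infinity, is

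$$
\Phi=\frac1\pi\int_{-Q}^Qf(t)\left[\frac1{\sqrt{r^2+(|y|+it)^2}}-\frac1{\sqrt{r^2+(z+h+it)^2}}\right]dt . \tag{12}
$$

The charge of the disc is $2\rho$, so $E=\int_{z>0}|\nabla\Phi|^2d^3r=8\pi\rho$.

Split $E=E_r+E_z$ into the contributions of $\Phi_r^2$ and $\Phi_z^2$. A horizontal dilation of $\Phi$ is a trial function for a disc of radius $\tilde Q$. Dirichlet's principle then gives $E(\tilde Q)\le E_r+(\tilde Q/Q)^2E_z$, with equality at $\tilde Q=Q$. Therefore $QE'=2E_z$, and (7) gives $E_r=8F^2(u-Q/2)$. We write this as

$$
Y(Q,h)\equiv u-\frac Q2=\frac\pi4\iint\Psi^2\,ds\,dy,\qquad \Psi=-\frac{\sqrt r\,\Phi_r}{F},\qquad s=r-Q . \tag{13}
$$

The origin of the coordinates $(s,y)$ is at the rim of the disc. Laplace's equation implies

$$
L\Psi=0,\qquad L=-\partial_s^2-\partial_y^2+\frac{3}{4(s+Q)^2},
$$

in the domain $\mathcal D=\{s>-Q,\ y>-h\}$ cut along $y=0$, $s\le0$. The function $\Psi$ vanishes at infinity and on the whole boundary except the rim. We extend it by zero outside $\mathcal D$.

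The factor $1/F$ makes the singularity at the rim independent of $Q$ and $h$. To see this, substitute $f(t)=F-\int_{|t|}^Qf_k(q)\,dq$ into (12). Up to the smooth image term, $\Phi=F\phi_Q-\int_0^Qf_k(q)\phi_q\,dq$. Here $\phi_q$ is the potential of an isolated disc of radius $q$, for which

$$
-\partial_r\phi_q=\frac2{\pi r}\,\mathrm{Re}\,\frac{q-iy}{\sqrt{r-q+iy}\,\sqrt{r+q-iy}} .
$$

The integral over $q$ contributes a bounded term to $\Phi_r$ near the rim, because $|r-q|^{-1/2}$ is integrable. Consequently

$$
\Psi=\frac{\sqrt2}{\pi}\,\mathrm{Re}\,(s+iy)^{-1/2}+O(1),\qquad (s,y)\to0 . \tag{14}
$$

So $\Psi$ is bounded below, and the difference of any two such functions is bounded.

We use the maximum principle in the following form. Suppose $\chi$ is bounded below, $L\chi\ge0$ in $\mathcal D$, and $\chi\ge0$ at infinity and at all boundary points except the rim. Then $\chi\ge0$. Indeed, $\max(-\chi,0)$ is a bounded subharmonic function in a planar domain, and for such a function one boundary point may be ignored [19]. In particular $\Psi\ge0$.

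Take $Q_1<Q_2$ and $h_1<h_2$. Denote by $\Psi_{ij}$, $\mathcal D_{ij}$ and $L_i$ the objects belonging to $(Q_i,h_j)$. On $s>-Q_1$, the difference $L_1-L_2$ is a positive function $\vartheta(s)$. We apply the maximum principle three times.

1. The function $\Psi_{i2}-\Psi_{i1}$ is annihilated by $L_i$ in $\mathcal D_{i1}$ and is non-negative outside it. Hence $\Psi_{i2}\ge\Psi_{i1}$.
2. In $\mathcal D_{1j}$ we have $L_1(\Psi_{2j}-\Psi_{1j})=\vartheta\Psi_{2j}\ge0$, and the difference is non-negative outside. Hence $\Psi_{2j}\ge\Psi_{1j}$.
3. Let $\chi=\Psi_{22}-\Psi_{21}-\Psi_{12}+\Psi_{11}$. It equals $\Psi_{22}-\Psi_{21}\ge0$ for $s\le-Q_1$, equals $\Psi_{22}-\Psi_{12}\ge0$ for $y\le-h_1$, and vanishes on the cut. In $\mathcal D_{11}$ we have $L_1\chi=\vartheta(\Psi_{22}-\Psi_{21})\ge0$. Hence $\chi\ge0$.

Together these give

$$
(\Psi_{22}-\Psi_{21})(\Psi_{22}+\Psi_{21})\ \ge\ (\Psi_{12}-\Psi_{11})(\Psi_{12}+\Psi_{11}).
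$$

Inserting step 2 and this inequality into (13), we find $Y_Q\ge0$ and $Y_{Qh}\ge0$. Now $Y$ is homogeneous of degree one in $(Q,h)$, so

$$
Q\,Y_{QQ}=-h\,Y_{Qh}\le0 .
$$

This last passage, from a positive mixed derivative and homogeneity to concavity, is a classical device; see [20] for it and for a recent use in a torsion problem.

Since $w=\frac12-Y_Q$, we have shown that $w\le\frac12$ and $w'\ge0$. The function $w$ is analytic, vanishes at $Q=0$ and is positive for $Q>0$. It is therefore not constant on any interval, and (11) follows.

We record two consequences. First, $u(0)=0$ and concavity give, for $\mu=\int_0^Qu\,dQ$,

$$
2\mu\ge Qu,\qquad Q^2/4<\mu<Q^2/2 . \tag{15}
$$

Second, the region under the disc contributes at least $\pi Q^2/h$ to $E_z$, so

$$
\rho\ge Q^2/(4c). \tag{16}
$$

## Velocity of the excitation

We now carry the monotonicity of $w$ from the Fermi point into the wedge $0\le k\le Q$. The operator $D_+$ differentiates along segments that start on the line $k=0$. The operator $D_-$ differentiates along segments that start on the line $k=Q$. In both cases $Q$ increases along the segment.

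By (5), $D_-(f\eta)=(2-w)f>0$, and $\eta=0$ at $k=Q$. Hence $\tau=\eta/\xi$ lies in $[0,1]$. Define

$$
\alpha=b-a,\qquad \beta=w-b,\qquad \sigma=D_+b .
$$

We will prove that

$$
\beta>0,\ \ \sigma>0\quad(0\le k<Q),\qquad \alpha>0\quad(0<k\le Q). \tag{17}
$$

From (6), $D_+\eta=-\beta$ and $D_+\xi=2(1-w)+\beta$. Since $w=\kappa(\xi+\eta)$, equation (8) can be written as

$$
G\equiv D_+A=\frac{A\beta+\kappa\alpha}{\xi}.
$$

The operators $D_\pm$ commute, so (6) also gives

$$
S\equiv D_-b=-D_+a=A\beta-\eta G=(1-\tau)A\beta-\kappa\tau\alpha . \tag{18}
$$

The relations $D_+\alpha=\sigma+S$ and $D_-\beta=w'-S$ now become

$$
D_+\alpha+\kappa\tau\,\alpha=\sigma+(1-\tau)A\beta,\qquad \alpha|_{k=0}=0, \tag{19}
$$

$$
D_-\beta+(1-\tau)A\,\beta=w'+\kappa\tau\alpha,\qquad \beta|_{k=Q}=0 . \tag{20}
$$

A third equation follows from $D_-\sigma=D_+S$. Differentiating (18),

$$
D_+S=-\xi G\,D_+\tau+(1-\tau)\big[\beta G+A(w'-\sigma)\big]-\tau\big[\kappa'\alpha+\kappa(\sigma+S)\big].
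$$

Into this we substitute

$$
\xi D_+\tau=-(1+\tau)\beta-2\tau(1-w),\qquad \kappa'=\frac{w'}{2u}-\frac{\kappa(1-w)}u,
$$

together with $2u=(1+\tau)\xi$ and $\alpha=\xi(B-\tau A)$. The result is

$$
D_-\sigma+\big[(1-\tau)A+\kappa\tau\big]\sigma=\frac{A-\tau B}{1+\tau}\,w'+C_1\beta+C_2\alpha+\frac{2\beta(A\beta+\kappa\alpha)}{\xi},\qquad \sigma|_{k=Q}=w', \tag{21}
$$

where

$$
C_1=\frac{\tau A}{u}\Big[(1+\tau)(1-w)-\tfrac12(1-\tau)w\Big],\qquad
C_2=\frac{\tau\kappa}{u}\Big[(2+\tau)(1-w)+\tfrac12\tau w\Big].
$$

Because $w<\frac12$, $w'\ge0$ and $A\ge B$, all coefficients and sources on the right-hand sides of (19)–(21) are non-negative.

Let $M(Q)$ be the largest of the negative parts of $\alpha,\beta,\sigma$ on $0\le k\le Q$, and fix a finite range $Q\le Q_{max}$. The coefficients of (19) and (20) are bounded in this range. Integrating them along their segments bounds the negative parts of $\alpha$ and $\beta$ by a constant times $\int_0^QM\,dQ$.

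The coefficients of (21) may be singular at $Q=0$. However, $\sigma$ is continuous there, with $\sigma(0,0)=2B(0,0)=4/(\pi c)$. So $\sigma>0$ for $Q$ below some $Q_*>0$. For larger $Q$, the $D_-$ segment lies in $Q\ge Q_*/2$, where the coefficients are bounded. The product $\alpha\beta$ is at least $-\mathrm{const}\cdot M$, because both factors are bounded. Integrating (21) thus gives the same bound for the negative part of $\sigma$.

Altogether $M(Q)\le\mathrm{const}\int_0^QM\,dQ$, and Gronwall's inequality gives $M=0$.

The strict inequalities follow in turn. Equation (20) and the strict increase of $w$ give $\beta>0$ for $k<Q$. The term $2A\beta^2/\xi$ in (21) then gives $\sigma>0$ for $k<Q$. Equation (19) gives $\alpha>0$ for $0<k<Q$, while $\alpha=w$ at $k=Q$. This proves (17). In particular,

$$
0\le a\le b\le w<\tfrac12,\qquad v_k=1-\tfrac12(a+b)>0,\qquad v_Q=-\tfrac12\alpha\le0 . \tag{22}
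$$

It remains to vary the coupling. The velocity is homogeneous of degree one in $(k,Q,c)$, so

$$
\Xi\equiv c\,(\partial_cv)_{k,Q}=v-kv_k-Qv_Q .
$$

Using (6), we find

$$
D_+\Xi=kb_k+Qb_Q=\tfrac12(Q+k)\sigma+\tfrac12(Q-k)S=k\sigma+D_+\big[\tfrac12(Q-k)\alpha\big].
$$

Both $\Xi$ and $\alpha$ vanish at $k=0$, so $\Xi\ge\frac12(Q-k)\alpha$. Homogeneity and (15) also give $c\,(\partial_cQ)_\mu=Q-2\mu/u\le0$. Hence

$$
c\,(\partial_cv)_{k,\mu}=\Xi+\Big(\frac{2\mu}u-Q\Big)\frac\alpha2>0\qquad(0<k<Q). \tag{23}
$$

## Results and discussion

**Small oscillations.** At $k=0$ we have $a=b=u\,\partial_Q\ln f(0,Q)$. Denote this value by $w_0(Q)$. Equations (7) and (10) give

$$
\frac{\Omega^2}{\omega_h^2}=\frac1{Z(0)}=1-w_0,\qquad w_0=\frac{d\ln|N_s(V=0)|}{d\ln\rho}.
$$

By (18), $S=0$ at $k=0$, so $w_0'=\sigma(0,Q)/2>0$. This proves (i).

For $Q/c\to0$ we have $0<w_0<w\to0$. For $Q/c\to\infty$, the increasing function $w_0$ has a limit not exceeding $\frac12$. Since $f$ is largest at $k=0$, inequality (16) gives

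$$
|N_s(V=0)|\ge\frac{\pi\rho}{Q}\ge\frac\pi2\sqrt{\rho/c}.
$$

A limit below $\frac12$ would contradict this growth. Thus $w_0$, and with it $w$, tends to $\frac12$.

**Fast excitations.** By (10), $1-1/Z$ is a weighted mean of $a$ and $b$. By (17) it is smaller than $w$ for $|V|<u$, and it equals $w$ at $|V|=u$. With (7), (11) and the limits just found, this proves (iii). Equivalently, $\ln K_L$ is a strictly convex function of $\ln\gamma$. The adiabatic exponent of the gas, $1+d\ln u^2/d\ln\rho=3-2w$, increases strictly from 2 to 3.

**Arbitrary amplitude.** Let $Q_0$ be the Fermi rapidity at the center and $0<k_0<Q_0$. During a quarter of the period, $k$ decreases from $k_0$ to 0. Along this path $dQ/dk=v/u<1$, so $Q-k\ge Q_0-k_0$, and the excitation stays inside the cloud. By (9), the potential energy $\mathcal U(k)=U(x(k))$ and the period satisfy

$$
\frac{d\mathcal U}{dk}=-v(k,\mu_0-\mathcal U;c),\qquad \mathcal U(k_0)=0,\qquad T=4\int_0^{k_0}\frac{dk}{U'(x(k))}. \tag{24}
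$$

Here $v$ is regarded as a function of $k$, $\mu$ and $c$. Differentiating at fixed $\mu_0$ and $k_0$, and using (23),

$$
\partial_c\,\mathcal U(k)=\int_k^{k_0}(\partial_cv)_{k',\mu}\,\exp\Big(-\int_k^{k'}v_\mu\,dk''\Big)\,dk'>0\qquad(k<k_0).
$$

So $x(k)$ increases with $c$. By convexity $U'(x(k))$ increases too, and $T$ decreases strictly.

At fixed $\mu_0$, the parameter $\gamma$ increases with $c$. The ratio $Q_0/\sqrt{2\mu_0}$ decreases from $\sqrt2$ to 1, since $u/Q$ goes from $\frac12$ to 1. This gives the ranges of $\lambda$ stated in (ii).

To find the limits, integrate $D_+v=1-b$ from the point $(0,Q-k)$, using $\sigma\ge0$ and $b\le w$:

$$
1-w(Q)\le v/k\le1-w_0(Q-k).
$$

For a harmonic trap, inserting these bounds into (24) gives

$$
1-w(Q_0)\le\Omega^2/\omega_h^2\le1-w_0(Q_0-k_0). \tag{25}
$$

Both sides tend to 1 as $\gamma\to\infty$. As $\gamma\to0$ at fixed $\lambda<\sqrt2$, we have $(Q_0-k_0)/c\to\infty$, and both sides tend to $\frac12$. This completes the proof of (ii).

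**First quantum correction.** The size of the effect at small $\gamma$ follows from the known expansion of $f$ [21]. Unlike the proofs above, this calculation is a formal asymptotic one, since we differentiate the expansion term by term. With $\ell=\ln(16\pi Q/c)$ and $Q-|k|\gg c$,

$$
f\simeq\frac{\sqrt{Q^2-k^2}}c+\frac{\ell+1-2(k/Q)\,\mathrm{artanh}(k/Q)}{2\pi\sqrt{1-k^2/Q^2}},\qquad \rho\simeq\frac{Q^2}{4c}+\frac{Q(\ell-1)}{4\pi}.
$$

The logarithm $\ell$ disappears in terms of $q=2\sqrt{c\rho}$ and $\theta=k/q$. Integrating $g_k=f-\rho\,\partial_\rho f$, we obtain

$$
f\simeq\frac qc\sqrt{1-\theta^2}+\frac{1-\theta\,\mathrm{artanh}\,\theta}{\pi\sqrt{1-\theta^2}},\qquad v\simeq\frac k2+\frac c{2\pi}\,\mathrm{artanh}\,\theta .
$$

In (10) the dependence on $\theta$ cancels, leaving

$$
\frac1Z\simeq\frac12+\frac{\sqrt\gamma}{4\pi}\qquad(|V|<u), \tag{26}
$$

where $\gamma$ is the local value. At $|V|=u$, equation (3) gives instead $\frac12+\sqrt\gamma/8\pi$. The correction is thus halved in a narrow interval near the speed of sound.

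Along an orbit $d(V^2/2)/d\mu=1/Z$, and locally $\sqrt\gamma\simeq c/\sqrt\mu$. If $\mu_t$ is the chemical potential at the turning point, (26) integrates to

$$
V^2\simeq(\mu-\mu_t)\Big[1+\frac{c}{\pi(\sqrt\mu+\sqrt{\mu_t})}\Big].
$$

Let $\nu<1$ be the amplitude divided by the radius of the cloud. Evaluating $T=\oint dx/V$ in a harmonic trap gives

$$
\Omega\simeq\frac{\omega_h}{\sqrt2}\left[1+\frac{\sqrt\gamma}{\pi^2}\,\frac{\mathbf K(\nu)-\mathbf E(\nu)}{\nu^2}\right], \tag{27}
$$

where $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals of modulus $\nu$.

At small amplitude the relative shift is $\sqrt\gamma/4\pi$, about 2.5% for $\gamma=0.1$. It grows with $\nu$, so quantum fluctuations remove the isochronism of the GP soliton. We have not proved that $\Omega$ grows with the amplitude at intermediate $\gamma$. Nor have we proved the analogue of (ii) with the turning point held fixed in place of $k_0$.

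To conclude, the increase of the frequency found numerically in [8] is an exact consequence of Lieb's equations, and it extends to every orbit in any symmetric convex trap. In particular, in a harmonic trap each value of $\Omega$ between $\omega_h/\sqrt2$ and $\omega_h$ corresponds to exactly one $\gamma$ for small oscillations. A measurement of this frequency therefore determines the interaction parameter at the center of the cloud.
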